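# A short proof of the optimal bound for distinct quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalampopoulos, Gawrychowski and Ghazawi proved that an $n\times n$ array contains $O(n^2\log n)$ distinct quartics, which is optimal. We give a short proof from first principles. Quartics that overlap heavily are determined by pairs of one-dimensional squares, and an area count finishes the argument. The proof works in every dimension. It also yields a short $O(n^2\log n)$-time algorithm for listing the distinct quartics.

## 1. Introduction

A *square* is a nonempty string $uu$. A *quartic* is an array
$$\begin{pmatrix}R&R\\ R&R\end{pmatrix},$$
where $R$ is any nonempty rectangular array. Squares and quartics are *distinct* if their contents differ, regardless of position. The alphabet is arbitrary.

**Known results.** Fraenkel and Simpson [8] proved that a string of length $N$ contains at most $2N$ distinct squares. Quartics were introduced by Apostolico and Brimkov [1]. Charalampopoulos, Radoszewski, Rytter, Waleń and Zuba [4] showed that an $n\times n$ array contains $O(n^2\log^2 n)$ distinct quartics. Gawrychowski, Ghazawi and Landau [9] constructed binary arrays with $\Omega(n^2\log n)$ of them. Charalampopoulos, Gawrychowski and Ghazawi [3] closed the gap with an $O(n^2\log n)$ upper bound and an algorithm of the same running time. We prove their bound in the following form.

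**Theorem 1.** *An $n\times n$ array contains at most $4410\,n^2\log_{3/2}n$ distinct quartics.*

We have not tried to optimize the constant.

To our knowledge, the proof in [3] is the only previous one. It divides quartics into thin and thick ones according to their primitive roots. Thin quartics are counted by a case analysis based on the Fine–Wilf theorem and the Three Squares Lemma. Thick quartics are charged to occurrences of $5\times5$ powers. These are counted using a "spanning" relation between primitive arrays, Dilworth's theorem, and the Marcus–Tardos theorem on excluded permutation matrices.

**What is new.** Our proof treats all quartics alike, never mentions primitive roots, and uses none of those four results. Section 2 is the entire proof and relies on no outside result. It has two new ingredients.

1. Among heavily overlapping quartics, each is determined by one square from each of two fixed strings (Lemma 3).
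2. Each quartic is charged to a region of the plane, the middle ninth of its top-left quarter. For a fixed aspect ratio, regions of very different sizes are disjoint.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 gives the bound $O(n^d\log^{d-1}n)$ in each fixed dimension $d$, which appears to be new for $d\ge3$. Section 4 reproves the algorithmic result of [3].

**Borrowed ideas.** The use of rightmost occurrences comes from [8]. Grouping by size and reading strips as strings are standard; see [3, 4]. Grouping by aspect ratio comes from [3, Lemma 3.1 in the arXiv version], where it is applied to occurrences with a common corner. Lemma 2 is the theorem of [8]. Short direct proofs of it are known (see Ilie [10]; another is attributed to Hickerson), and we include one in the same spirit.

## 2. The proof

Let $A$ be the array. Identify cell $(i,j)$, where $0\le i,j<n$, with the unit square $[i,i+1)\times[j,j+1)$. A half-open interval $X$ with integer endpoints then stands for $|X|$ consecutive rows or columns. We write $A[X\times Y]$ for the content of the rectangle $X\times Y$.

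We need only the following obvious fact about periodicity.

> $(*)$ Two functions on $\mathbb Z$ with period $p$ that agree on $p$ consecutive integers are equal. Two functions on $\mathbb Z^2$ with periods $(h,0)$ and $(0,w)$ that agree on an $h\times w$ block are equal.

We mostly apply it to a function and one of its translates.

**Lemma 2** (Fraenkel–Simpson). *A string $s$ of length $N$ contains at most $2N$ distinct squares.*

*Proof.* Suppose squares of lengths $2a<2b<2c$ start at the same position, which we number $0$. We show that the shortest occurs again further right. At most two rightmost occurrences can then start at any position, and the lemma follows.

If $c\ge 2a$, the shortest square occurs again at $c$. Otherwise put $d=c-b$ and $e=b-a$, so that $d+e<a$. The three squares give
$$s(t)=s(t+c)=s(t+d)\quad(0\le t<b-d),$$
$$s(t)=s(t+b)=s(t+e)\quad(0\le t<a-e).$$
By the first line, $s$ agrees on $[0,b)$ with a function $P$ on $\mathbb Z$ of period $d$. By the second line and $(*)$, $P$ has period $e$, because $a-e>d$. Also $P(t)=P(t+a)$ for $0\le t<e$, so by $(*)$ it has period $a$, and hence period $b=a+e$. Therefore $s$ agrees with $P$ on all of $[0,2b)$. Since $e+2a\le 2b$, the shortest square occurs again at $e$. ∎

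**Lemma 3** (product lemma). *Consider a nonempty family of rectangles $X\times Y$ whose contents are distinct quartics. Let $I$ and $I^*$ be the intersection and the union of the row intervals $X$. Define $J$ and $J^*$ likewise from the column intervals $Y$. If $|I|\ge|X|/2$ and $|J|\ge|Y|/2$ for every member, then the family has at most $4|I^*||J^*|$ members.*

*Proof.* Read $A[I^*\times J]$ as a string whose letters are its rows, and $A[I\times J^*]$ as a string whose letters are its columns. A member $X\times Y$ gives a square $A[X\times J]$ in the first string and a square $A[I\times Y]$ in the second. By Lemma 2 there are at most $4|I^*||J^*|$ distinct pairs of squares. So it suffices to show that two members giving the same pair have the same content.

Two such members have the same size $2h\times2w$. Write them as $X\times Y$ and $(X+r)\times(Y+s)$. On each of them, $A$ agrees with a function on $\mathbb Z^2$ with periods $(h,0)$ and $(0,w)$. These two functions agree on $I\times J$, which contains an $h\times w$ block. By $(*)$ they are the same function $P$.

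Equality of the first squares says that $P(x+r,y)=P(x,y)$ on $X\times J$. Equality of the second squares says that $P(x,y+s)=P(x,y)$ on $I\times Y$. By $(*)$ both identities hold everywhere. Thus $P$ is invariant under translation by $(r,s)$, and the two members have the same content. ∎

**Proof of Theorem 1.** For each distinct quartic, choose one occurrence that lies as far to the right as possible. The *heart* of an occurrence $X\times Y=[i,i+2h)\times[j,j+2w)$ is the real rectangle
$$[\,i+h/3,\ i+2h/3)\times[\,j+w/3,\ j+2w/3).$$
This is the middle ninth of its top-left quarter.

Put $\lambda=3/2$. The occurrence has *class* $(a,b)\in\mathbb Z^2$ if
$$H\le h<\lambda H\quad\text{and}\quad W\le w<\lambda W,\qquad\text{where } H=\lambda^a,\ W=\lambda^b.$$
Let $N_{a,b}$ be the number of chosen occurrences of class $(a,b)$, and let $U_{a,b}\subseteq[0,n)^2$ be the union of their hearts.

*Step 1: $N_{a,b}\le441\operatorname{area}(U_{a,b})$.*

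Fix a point $(x,y)\in U_{a,b}$. Every occurrence $X\times Y$ of class $(a,b)$ whose heart contains this point satisfies
$$[\,x-H/3,\ x+4H/3)\ \subseteq\ X\ \subseteq\ [\,x-H,\ x+5H/2),\tag{1}$$
and the same holds for $y,W,Y$. The inner interval has length $5H/3>\lambda H>|X|/2$, and the outer one has length $7H/2$. By Lemma 3, the point lies in the hearts of at most $4\cdot\frac72H\cdot\frac72W=49HW$ chosen occurrences of this class. Each of these hearts has area at least $HW/9$, so
$$N_{a,b}\cdot HW/9\ \le\ 49HW\cdot\operatorname{area}(U_{a,b}).$$

*Step 2: $U_{a,b}$ and $U_{a+m,b+m}$ are disjoint for $m\ge5$.*

Suppose a point $z$ lies in the hearts of chosen occurrences $Q$ and $Q'$ of these two classes, with sizes $2h\times2w$ and $2h'\times2w'$. Then $h'>\lambda^4h>5h$, and likewise $w'>5w$. Every point of $Q$ is within $5h/3<h'/3$ of $z$ vertically and within $5w/3<w'/3$ horizontally. Hence $Q$ lies in the top-left quarter of $Q'$. Its content therefore occurs again $w'$ columns to the right, contrary to the choice of $Q$.

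*Step 3: summing.*

Call the classes with a given value of $a-b$ a *diagonal*. By Step 2, each point lies in at most five of the sets $U_{a,b}$ of one diagonal, so their areas sum to at most $5n^2$. By Step 1, a diagonal accounts for at most $2205n^2$ quartics. Since $0\le a,b\le\log_\lambda(n/2)$, at most $2\log_\lambda n$ diagonals occur. ∎

## 3. Two further consequences

A quartic of class $(a,b)$ has height-to-width ratio between $\lambda^{a-b-1}$ and $\lambda^{a-b+1}$. Step 3 therefore gives the following.

**Corollary 4.** *For every $\rho>0$, an $n\times n$ array contains $O(n^2)$ distinct quartics with height-to-width ratio in $[\rho,2\rho]$. The implied constant is absolute.*

A *$d$-dimensional quartic* is a $2\times\dots\times2$ arrangement of $2^d$ copies of one $d$-dimensional block.

**Theorem 5.** *For $d,n\ge2$, a $d$-dimensional array of side $n$ contains at most $5d\cdot21^d\,n^d(\log_{3/2}n)^{d-1}$ distinct $d$-dimensional quartics.*

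*Proof.* In Lemma 3, define $I_k$ and $I_k^*$ for each axis $k$. Use the $d$ strings whose letters are the slices $A[I_1\times\dots\times\{t\}\times\dots\times I_d]$, with $t\in I_k^*$ in the $k$th place. As before, two members giving the same $d$ squares share a periodic extension $P$. Equality of their $k$th squares makes $P$ invariant under the $k$th component of their displacement, so the two members have the same content. The family therefore has at most $\prod_k2|I_k^*|$ members.

Define hearts and classes $(a_1,\dots,a_d)$ coordinatewise, with $H_k=\lambda^{a_k}$. Choose for each quartic an occurrence with maximal last coordinate. A point lies in at most $7^d\prod_kH_k$ hearts of one class, and each heart has volume at least $3^{-d}\prod_kH_k$. So Step 1 holds with $21^d$ in place of $441$.

Step 2 is unchanged for classes that differ by $(m,\dots,m)$. Each diagonal contains exactly one class with $\min_k a_k=0$, so there are at most $d(\log_\lambda n)^{d-1}$ diagonals. Each accounts for at most $5\cdot21^dn^d$ quartics. ∎

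We do not claim that this bound is tight for $d\ge3$.

## 4. Listing the quartics

As in [3], we use a word RAM with $\Omega(\log n)$-bit words and an ordered alphabet with constant-time comparisons.

**Theorem 6** (first proved in [3]). *One occurrence of each distinct quartic in an $n\times n$ array can be listed in $O(n^2\log n)$ total time.*

The algorithm follows Section 2. Lemma 8 corresponds to Step 1, and a cancellation rule corresponds to Step 2.

### Standard tools

A string is *primitive* if it is not a power of a shorter string. Every nonempty string is a power of a unique primitive string. If $u$ is primitive, its rotations are primitive and distinct, and $u^k$ has least period $|u|$ for $k\ge2$ [12].

A *run* of period $p$ is a fragment with least period $p$ and length at least $2p$ that cannot be extended in either direction with that period. Two runs of period $p$ that share $p$ positions coincide.

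We use two algorithms for one-dimensional strings of length $N$.

- All runs, with their periods, can be found in $O(N)$ time if letters can be compared in constant time [6].
- Over an integer alphabet of size $N^{O(1)}$, the suffix tree can be built in $O(N)$ time [7]. After $O(N)$ further time, the *locus* of any fragment can be found in constant time [2]. The locus is the highest node whose label has the fragment as a prefix.

**Lemma 7.** *After $O(n^2\log n)$ preprocessing time, we can compute a* name *for any rectangle in constant time. A name consists of four integers of size $O(n^2)$, and two rectangles have the same name exactly when they have the same content.*

*Proof.* Sort the letters. By doubling and radix sorting [11], compute for each $r\le\log_2n$ the matrix of ranks of all row fragments of length $2^r$. Concatenate the columns of this matrix, and prepare the resulting string for locus queries. This takes $O(n^2)$ time for each $r$.

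A rectangle of width $2^r$ corresponds to a fragment of this string, so its content is identified by its height and a locus. A rectangle of width in $[2^r,2^{r+1})$ is named by its height, its width, and the loci for its first and last $2^r$ columns. ∎

### Local listing

For each class $(a,b)$ with $0\le a,b\le\log_\lambda(n/2)$, partition the plane into a grid of $H/3\times W/3$ rectangles. Call those with centre in $[0,n)^2$ the *tiles* of this class. There are $O(n^2/(HW))$ of them, and their coordinates are rationals with $O(\log n)$ bits.

An occurrence of a quartic *belongs* to a tile of its own class if its heart contains the tile's centre. A heart is at least as tall and as wide as a tile of its class, so every occurrence belongs to some tile.

**Lemma 8.** *Given a tile, in $O(HW)$ time we can produce a list of occurrences of quartics that represents the content of every occurrence belonging to the tile.*

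*Proof.* Let $(x,y)$ be the centre, and let $c$ be the cell containing it. Obtain $I$ by rounding the inner interval of (1) outward to integer endpoints. Obtain $I^*$ by rounding the outer interval inward and intersecting it with $[0,n)$. Define $J$ and $J^*$ likewise.

Every occurrence $X\times Y$ belonging to the tile has $I\subseteq X\subseteq I^*$ and $|I|\ge|X|/2$, and similarly for $Y$. So we may stop unless $I\subseteq I^*$ and $J\subseteq J^*$.

*Ladders.* Compute the runs of the string of rows of $A[I^*\times J]$, comparing rows by their names. Consider each run that contains $I$ and has period $p\le|I|$. Starting from each of its first $p$ positions, cut off as many consecutive pieces of length $p$ as fit in the run. If there are $k\ge2$ pieces, call their sequence a *row ladder*. It spells $u^k$ for a primitive string $u$.

At most one run is considered for each $p$, so different ladders have different strings $u$. A ladder contains the $\lfloor k/2\rfloor\ge k/3$ squares $u^2,u^4,\dots$, and these are distinct across all ladders. By Lemma 2, the row ladders have at most $6|I^*|=O(H)$ pieces in total, and they are found in $O(H)$ time. Construct *column ladders* in the same way, with $O(W)$ pieces in total.

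Suppose $X\times Y$ belongs to the tile. The square $A[X\times J]$ is an even power of a primitive string of some length $p\le|X|/2\le|I|$. It extends to one of the runs considered, so $X$ consists of an even number of consecutive pieces of a row ladder. Every column of $A[X\times Y]$ equals a column of $A[X\times J]$, so the whole occurrence has vertical period $p$.

The same reasoning applies to $Y$. Hence, in the grid of blocks formed by some row ladder and some column ladder, $X\times Y$ is a subgrid with even sides that contains $c$ and has all its blocks equal.

*Searching one grid.* Take a row ladder with $k$ pieces and a column ladder with $\ell$ pieces, and assume by symmetry that $k\le\ell$. Skip the pair if its grid does not contain $c$. Otherwise do the following.

1. Mark the blocks equal to the block containing $c$.
2. In each row of the grid, find the maximal marked segment through the grid column containing $c$. It may be empty.
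3. For each of the $O(k^2)$ intervals of grid rows, intersect these segments. Adding one row at a time makes this constant time per interval.
4. For each even height, keep a widest resulting subgrid. Output one subgrid of it with that height for every positive even width that fits.

Every output is a quartic. The content of a fully marked subgrid depends only on its dimensions, so no required content is missed. The time is $O(k\ell+k^2)=O(k\ell)$, which sums to $O(HW)$ over all pairs of ladders. ∎

Reading squares off runs follows [5]. Grids of equal blocks are also used in [4].

### Proof of Theorem 6

Process each diagonal from its largest class to its smallest. For each tile that has not been cancelled, with centre $(x,y)$, let $B$ be the union of the cells meeting
$$[x-H/3,\,x+H/3]\times[y-W/3,\,y+W/3].$$
Test whether $B$ lies in the array and its content occurs again $w$ columns to the right for some integer $1\le w<\lambda W$. If so, *open* the tile. This means applying Lemma 8 to it and cancelling every tile that meets it and has class $(a-m,b-m)$ with $m\ge7$. At the end, radix sort all outputs by name and remove duplicates.

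*Correctness.* Let $Q$ be a rightmost occurrence of a quartic, and let $\tau$ be a tile to which it belongs. The box $B$ of $\tau$ lies in the top-left quarter of $Q$, so $\tau$ is opened unless it is cancelled.

Suppose $\tau$ is cancelled by an opened tile $\tau'$ with parameters $H',W'$. Then $H'\ge\lambda^7H>16H$, and likewise $W'>16W$. By (1), every point of $Q$ is within vertical distance
$$5H/2+H/6+H'/6<H'/3$$
of the centre of $\tau'$, and similarly within horizontal distance $W'/3$. So $Q$ lies in the box of $\tau'$, whose content occurs again further right. This contradicts the choice of $Q$. Hence $\tau$ is opened and the content of $Q$ is listed.

*Running time.* A test takes $O(W)$ time by Lemma 7. All tests together take
$$\sum_{a,b}O\!\left(\frac{n^2}{HW}\cdot W\right)=\sum_{a,b}O(n^2\lambda^{-a})=O(n^2\log n).$$

Opening a tile cancels $\sum_{m=7}^{\min(a,b)}O(\lambda^{2m})=O(HW)$ tiles. Together with Lemma 8, it therefore costs time proportional to the tile's area.

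On one diagonal, two opened tiles are disjoint if they have the same class or their classes are at least seven steps apart. So each point lies in at most seven of them. All tiles lie in a square of side $2n$, so the openings cost $O(n^2)$ per diagonal and $O(n^2\log n)$ in total. This also bounds the number of outputs and the time for the final sort. ∎
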